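\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\oM}{\overline{M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\inn}[1]{\langle #1\rangle}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title[Factorizing Dirac operators across singular fibers]{Factorization of Dirac operators across the singular fibers of spin$^c$ manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaad and van Suijlekom factorized the Dirac class of an almost-regular fibration in unbounded KK-theory after restricting it to the complement of the singular set. We extend the factorization across the singular set, for singular Riemannian foliations with closed leaves on closed spin$^c$ manifolds. We first determine exactly when the vertical Dirac operator remains an unbounded Kasparov module: the principal leaves of the slice foliations must carry no harmonic spinors. We then prove that its Kasparov product with the fundamental class of the principal leaf space is the unrestricted fundamental class, provided that these slice leaves have non-negative scalar curvature. This proviso is automatic when the leaf space is an orbifold, for torus actions, and for actions modelled on the defining representations of $SO(n)$, $U(n)$ and $Sp(n)$.
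\end{abstract}

\maketitle

\section{Introduction}
This paper is about splitting a Dirac operator into a vertical and a horizontal part when some fibers are singular. Let $\oM$ be a Riemannian spin$^c$ manifold, and let $\pi:M\to B$ be a proper Riemannian submersion from a dense open subset $M\subseteq\oM$ onto a spin$^c$ manifold. Suppose that $\oM\setminus M$ is a finite union of compact submanifolds of codimension at least two. Kaad and van Suijlekom \cite[Theorem 28]{KS} proved that $D_{\oM}$ is then the tensor sum of a vertical Dirac operator $D_V$ and the Dirac operator $D_B$, up to a curvature term, and that
\begin{equation}\label{eq:old}
\imath^*[\oM]=[D_V]\hot_{C_0(B)}[B]\quad\text{in }KK_0(C_0(M),\C).
\end{equation}
The restriction $\imath^*$ to $M$ annihilates every class supported on the singular set, including the class of a point. Thus \eqref{eq:old} does not determine even the index of $D_{\oM}$.

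Our aim is to delete $\imath^*$, keeping the same operators and the same algebra $C_0(B)$:
\begin{equation}\label{eq:new}
[\oM]=[D_V]\hot_{C_0(B)}[B]\quad\text{in }KK_0(C(\oM),\C).
\end{equation}
We take $\oM$ to be closed and $M$ to be the union of the principal leaves of a singular Riemannian foliation with closed leaves. This covers all isometric actions of compact connected Lie groups and many inhomogeneous foliations, and the singular set need not be a union of compact submanifolds. Each point $p\notin M$ has a \emph{slice foliation}, a foliation of Euclidean space which generalizes the slice representation.

We show that $D_V$ is an unbounded Kasparov module over $C(\oM)$ \emph{if and only if} no principal leaf of these slice foliations carries a harmonic spinor (Theorem \ref{t:module}). We then prove \eqref{eq:new} when these leaves also have non-negative scalar curvature (Theorem \ref{t:fact}). Both results hold over any saturated open set $U$ with $M\subseteq U\subseteq\oM$, and \eqref{eq:old} is the case $U=M$. For several large classes of foliations the curvature condition is automatic (Theorem \ref{t:classes}). For these the result is optimal: the factorization holds on every $U$ over which $D_V$ is an unbounded Kasparov module.

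The passage from \eqref{eq:old} to \eqref{eq:new} is not formal. The curvature term can be as large as $D_V$ near the singular set, and a change of vertical metric which is invisible in \eqref{eq:old} can make \eqref{eq:new} false (Remark \ref{r:berger}). Our proof stretches the base by a factor $\ep^{-1}$. For small $\ep$ the resulting Dirac operator represents the Kasparov product. The main work is to show that its class on $\oM$ does not jump as $\ep$ increases to $1$.

We do not know whether the curvature condition can be dropped in general. We also do not treat non-compact $\oM$, or fibrations which do not extend to singular Riemannian foliations. Both are allowed in \cite{KS}.

\bigskip

Let us place these results among earlier work. Formula \eqref{eq:old} builds on \cite{KSa}. It was carried over to toric noncommutative manifolds in \cite{KSc}, again after restriction to the principal stratum, and to non-proper submersions by van den Dungen \cite{vdD}. For group actions, Kasparov \cite{Kas} constructs orbital and transverse Dirac elements in the presence of singular orbits, using crossed products instead of $C_0(B)$.

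Several of our tools come from elsewhere. Invertible fiberwise operators are used to localize indices on singular torus fibrations by Fujita, Furuta and Yoshida \cite{FFY}, and Lott \cite{Lot} combines collapsing with the Lichnerowicz formula. Stretching the base is the adiabatic limit of Bismut and Cheeger \cite{BC}. Spectral conditions at the strata are familiar from Dirac operators on pseudomanifolds \cite{AGR}. We rescale at singular leaves as Molino \cite{Mol} and Lytchak and Thorbergsson \cite{LT} do. The holonomy of curvature circles, used in Lemma \ref{l:iso}, also appears in the work of Ge and Yang \cite{GY} on isoparametric hypersurfaces.

\section{Unbounded Kasparov modules and singular foliations}
Let $\oM$ be a closed connected Riemannian spin$^c$ manifold with a singular Riemannian foliation $\F$ whose leaves are closed \cite{Mol}. Leaves of maximal dimension are \emph{regular} and the others are \emph{singular}. A regular leaf is \emph{principal} if its holonomy is trivial, and \emph{exceptional} otherwise. The principal leaves fill an open set $M$ of full measure and are the fibers of a proper Riemannian submersion $\pi:M\to B$. The singular leaves lie in finitely many submanifolds of codimension at least two \cite[Section 2.3]{LT}.

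We put $P=\oM\setminus M$, which we take to be non-empty, and $r=\operatorname{dist}(\cdot,P)$. The function $r$ is \emph{basic}, that is, constant on leaves. Smooth basic partitions of unity exist by \cite{MRa}. We assume that $B$ is spin$^c$ and that $\oM$ and $B$ have even dimension. The other parities reduce to this one by adding a circle factor to the leaves or to the base.

Let $E\to\oM$ be the spinor bundle, with a hermitian Clifford connection $\nabla$ and Clifford multiplication $\gamma$, normalized by $\gamma(Y)^2=-|Y|^2$. Over $M$ let $e_i$ and $f_a$ be local orthonormal vertical and horizontal frames. We write $S$ for the second fundamental form of the fibers, $\kappa$ for their scalar curvature, and $\Omega(f_a,f_b)$ for the vertical part of $[f_a,f_b]$.

The compressed Levi-Civita connection on the vertical bundle and the pullback of the Levi-Civita connection of $B$ add up to a connection $\nabla^\oplus$. We lift it to $E$ using the determinant connection of $\nabla$. Bismut's formula \cite[Proposition 10.6]{BGV} gives
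\begin{equation}\label{eq:bismut}
\nabla_{e_i}=\nabla^\oplus_{e_i}+\sigma_i+\alpha_i,\qquad
\nabla_{f_a}=\nabla^\oplus_{f_a}+\beta_a .
\end{equation}
Here $\sigma_i=\frac12\sum_j\gamma(e_j)\gamma(S(e_i,e_j))$, and $\alpha_i,\beta_a$ are skew-adjoint endomorphisms depending linearly on $\Omega$.

Let $X$ be the Hilbert $C_0(B)$-module of vertical spinors and $D_V$ the vertical Dirac operator of \cite[Section 3]{KS}. It is selfadjoint and regular, and $\chi(D_V\pm i)^{-1}$ is compact for $\chi\in C_c^\infty(B)$ \cite[Proposition 13]{KS}. The unitary of \cite[Proposition 18]{KS} identifies $X\hot_{C_0(B)}L^2(B,E_B)$ with $L^2(\oM,E)$, and $D_V\otimes1$ with
\begin{equation}\label{eq:DV}
\sum_i\gamma(e_i)\nabla^\oplus_{e_i}.
\end{equation}
We denote \eqref{eq:DV} by $D_V$ as well. On each fiber it is a sum of copies of $\pm D_V$. Formula \eqref{eq:DV} makes sense on the regular leaves of any singular Riemannian foliation of a spin$^c$ manifold. A \emph{harmonic spinor} on such a leaf is a non-zero element of its kernel.

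We use the following local description of $\F$; see \cite[Chapter 6]{Mol}, \cite[Section 2]{LT} and \cite[Section 3]{MRa}. A map is \emph{foliated} if it locally takes leaves onto leaves. Let $L$ be the leaf through $p$. The normal space $V_p=\nu_pL$ carries the \emph{slice foliation} $\F_p$, a singular Riemannian foliation with compact leaves. Over a small ball $O\subseteq L$ there is an isometric trivialization of $\nu L$ in which the normal exponential map is foliated for the partition into the sets $O\times\ell$, $\ell\in\F_p$.

The \emph{tangent model} $W_p=T_pL\oplus V_p$ is foliated by the sets $T_pL\times\ell$. The exponential map above gives a foliated \emph{chart} from a neighborhood of $0\in W_p$ to a neighborhood of $p$, whose derivative at $0$ is the identity. There is an orthogonal splitting $W_p=W_p^0\oplus V_p'$, where $W^0_p$ is the union of the leaves of dimension $\dim L$ and all other leaves have larger dimension. The foliation of $W_p$ is invariant under positive homotheties and under translations by $W_p^0$. If $L$ is singular, then $\dim V_p'\ge2$.

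\begin{defn}
A point $p\in P$ is \emph{gapped} if no principal leaf of $\F_p$ carries a harmonic spinor for the flat spinor bundle of $V_p$. It is \emph{scalar non-negative} if all these leaves have non-negative scalar curvature.
\end{defn}

If $p$ lies on an exceptional leaf, then $\F_p$ consists of points and $p$ is not gapped. Throughout, $U$ is an open union of leaves with $M\subseteq U\subseteq\oM$. The algebra $C_0(U)$ acts on $X$ by multiplication. The rest of this section proves our first main result.

\begin{thm}\label{t:module}
The triple $(C_c^\infty(U),X,D_V)$ is an unbounded Kasparov module from $C_0(U)$ to $C_0(B)$ if and only if every point of $U\setminus M$ is gapped.
\end{thm}
\begin{proof}
Each $f\in C_c^\infty(U)$ preserves the compactly supported smooth sections over $M$ and has bounded commutator with $D_V$. The operator $f(D_V\pm i)^{-1}$ becomes compact after multiplication by any $\chi\in C_c^\infty(B)$. It is therefore compact exactly when its norm on the fiber over $b$ tends to $0$ as $r(b)\to0$. Proposition \ref{p:gap} shows that this happens for all $f$ if all points of $U\setminus M$ are gapped. Proposition \ref{p:nogap} shows that it fails for some $f$ otherwise.
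\end{proof}

\subsection{Tangent models}
The next lemma is based on the algebra of quadratic basic polynomials studied in \cite{MRb}.

\begin{lma}\label{l:rigid}
Consider a foliated local diffeomorphism between singular Riemannian foliations whose slice foliations have compact leaves. Its derivative is a foliated linear isomorphism of tangent models. Moreover, the tangent models at corresponding points are isometric as foliated spaces.
\end{lma}
\begin{proof}
Write the map as $\Psi$ in charts. The maps $t^{-1}\Psi(t\,\cdot)$ are foliated and converge to $d\Psi_0$. Since leaves are closed and equidistant, $d\Psi_0$ takes leaves into leaves, and so does its inverse. Dividing by the leaf through $0$, we obtain one partition of a vector space $V$ which is a slice foliation for two inner products, $\inn{\cdot,\cdot}$ and $\inn{A\,\cdot,\cdot}$. It suffices to show that $A^{1/2}$ takes leaves to leaves.

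If $f,h$ are basic polynomials, then $\inn{\nabla f,\nabla h}$ is basic on the regular part, hence everywhere. The polynomials $\inn{v,v}$ and $\inn{Av,v}$ are basic. By induction so is each $\inn{A^jv,v}$, and hence so is $\inn{(\log A)v,v}$. Differentiation along the linear vector field $(\log A)v$ therefore preserves the basic polynomials of each degree. Thus $f\circ A^t$ is basic whenever $f$ is. Basic polynomials separate the leaves \cite[Theorem 1.1]{LR}, so $A^t$ permutes the leaves.
\end{proof}

Until Proposition \ref{p:nogap} we assume that all points of $U\setminus M$ are gapped. In particular, $U$ contains no exceptional leaves. A \emph{model} is a foliated Euclidean space isometric to $W_p$ for some $p\in U\setminus M$.

A homothety moves any non-principal point of $W_p$ into the chart, where it corresponds to a point of $U\setminus M$. By Lemma \ref{l:rigid}, the tangent model at a non-principal point of a model is again a model. Hence models have no exceptional leaves either. On a model, $r$ denotes the distance to the singular leaves.

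\subsection{Rescaling near the singular leaves}

\begin{lma}\label{l:blow}
Let $N$ be $U$ or a model, and let $y_n\in N$ be regular points converging to a singular point $p$. Let $g_n$ be metrics near $p$ converging smoothly to the metric of $N$. After passing to a subsequence there are a model $W$, a regular point $w\in W$, numbers $t_n$ comparable to $r(y_n)$, and foliated open embeddings $\Phi_n$ into $N$, defined on balls exhausting $W$, such that
\begin{enumerate}
\item $\Phi_n^{-1}(y_n)\to w$, and the image of each fixed ball shrinks to $p$;
\item $t_n^{-2}\Phi_n^*g_n$ converges to the Euclidean metric, smoothly on compact sets.
\end{enumerate}
\end{lma}
\begin{proof}
We use downward induction on the dimension of the leaf through $p$. In the chart at $p$ write $y_n=a_n+s_nz_n$, with $a_n\in W_p^0$, $s_n>0$, and $z_n$ a unit vector in $V'_p$. We may assume that $z_n\to z$. The maps $v\mapsto a_n+s_nv$ are foliated, and $r(y_n)$ is comparable to $s_nr(z_n)$. The pullbacks $g_n'$ of $s_n^{-2}g_n$ converge smoothly to the Euclidean metric of $W_p$.

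If $z$ is regular, we are done. Otherwise apply the lemma to $W_p$, $z_n$ and $g_n'$, and compose the embeddings. This is allowed because the leaf through $z$ has larger dimension than the leaf through $p$.
\end{proof}

After rescaling by $t_n$, the tensors $S$ and $\Omega$ converge to those of $W$. The curvature of $E$ tends to zero, so in a radial gauge $E$ converges to the flat spinor bundle of $W$. The leaves through $y_n$ converge smoothly on compact sets to the principal leaf $\R^j\times\ell$ through $w$. In particular, arguing by contradiction and using the Gauss equation, we obtain
\begin{equation}\label{eq:bounds}
|S|+|\Omega|\le C/r,\qquad|\kappa|\le C/r^2
\end{equation}
on the regular part of any compact subset of $U$ or of a model. For $\Omega$, compare \cite[Remark 1.1]{LT}.

\subsection{The vertical spectral gap}

\begin{prop}\label{p:gap}
Let $K\subseteq U$ be a compact union of leaves. There are $c,t>0$ such that $|D_V|\ge c/r$ on every principal leaf in $K$ with $r<t$.
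\end{prop}
\begin{proof}
Otherwise there are eigenspinors $\psi_n$ on leaves with $r_n\to0$, whose eigenvalues satisfy $r_n\lambda_n\to0$. Normalize them by $\max|\psi_n|=|\psi_n(y_n)|=1$ and apply Lemma \ref{l:blow} to a convergent subsequence of $y_n$. By elliptic regularity a subsequence of $\psi_n$ converges to a bounded harmonic spinor $\psi$ on $\R^j\times\ell$ with $|\psi(w)|=1$.

On this leaf $D_V^2=\Delta+D_\ell^2$, where $\Delta\ge0$ is the Laplacian of $\R^j$ and $D_\ell$ is the operator \eqref{eq:DV} on $\ell$. Every eigenvalue $\mu$ of $D_\ell^2$ is positive. The corresponding coefficient of $\psi$ is a bounded solution of $(\Delta+\mu)h=0$, so it vanishes by Fourier transformation. Thus $\psi=0$, a contradiction.
\end{proof}

\begin{prop}\label{p:nogap}
Suppose that some point of $U\setminus M$ is not gapped. Then there are $p\in U\setminus M$, principal leaves converging to the leaf through $p$, and non-zero spinors $\psi$ on them, supported in a fixed relatively compact subset of $U$, such that $\|D_V\psi\|/\|\psi\|$ stays bounded.
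\end{prop}
\begin{proof}
If $U$ contains an exceptional leaf, choose $p$ on it. The operator \eqref{eq:DV} has smooth coefficients near $p$, so we may restrict a fixed bump spinor to nearby principal leaves.

Otherwise choose $p$ and a principal leaf $\ell\in\F_p$ with a harmonic spinor $\varphi$. For small $s>0$ the set $O\times s\ell$ lies in a principal leaf of $\F$. On $O\times V_p$ the given metric agrees along $O\times\{0\}$ with the product metric. After dilation by $1/s$, the two metrics therefore differ by $O(s)$ in the $C^1$-norm near the dilated leaf. The same holds for the coefficients of the operators \eqref{eq:DV}, which depend only on the foliation, the first jet of the metric and the determinant connection.

Undoing the dilation, the two operators on $O\times s\ell$ differ by $O(s)$ times a leafwise derivative plus a bounded term. Put $\psi(u,sv)=\chi(u)\otimes\varphi(v)$, where $\chi$ is a fixed non-zero compactly supported spinor on $O$. The leafwise derivative of $\psi$ is $O(1/s)$, and the product operator applied to $\psi$ is $O(1)$. Hence $\|D_V\psi\|\le C\|\psi\|$.
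\end{proof}

\section{Factorization in unbounded KK-theory}
We now come to the second main result. We write $[U]\in KK_0(C_0(U),\C)$ for the restriction of the fundamental class $[\oM]$.

\begin{thm}\label{t:fact}
Suppose that every point of $U\setminus M$ is gapped and scalar non-negative. Then
\[
[U]=[D_V]\hot_{C_0(B)}[B]\quad\text{in }KK_0(C_0(U),\C).
\]
If $U=\oM$, then for all sufficiently small $\ep>0$ the tensor sum of $D_V$ and $\ep D_B$ is essentially selfadjoint on $\Gamma_c^\infty(M,E)$ and represents $[\oM]$.
\end{thm}

The proof is given in Subsection \ref{ss:proof}. Throughout this section all points of $U\setminus M$ are gapped. We fix a smooth basic function $x\ge0$ on $\oM$ with support $K\subseteq U$, and put
\[
U'=\{x>0\},\qquad B'=\pi(M\cap U').
\]
When $U=\oM$ one can take $x=1$. The letter $\phi$ always denotes an element of $\Gamma_c^\infty(M,E)$ supported in $K$.

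\subsection{Stretching the base}
For $0<\ep\le1$, multiply the horizontal part of the metric on $M$ by $\ep^{-2}$. Identify the spinor bundles by means of the orthonormal frame $e_i,\ep f_a$. This leaves $\nabla^\oplus$ unchanged and multiplies the components of $S$ and $\Omega$ by $\ep$ and $\ep^2$. By \eqref{eq:bismut}, the new spinor connection in the directions $e_i$ and $f_a$ is
\[
\nabla_i^\ep=\nabla^\oplus_{e_i}+\ep\sigma_i+\ep^2\alpha_i,\qquad
\nabla_a^\ep=\nabla^\oplus_{f_a}+\ep\beta_a .
\]
The new Dirac operator is
\[
D_\ep=\sum_i\gamma(e_i)\nabla_i^\ep+\ep\sum_a\gamma(f_a)\nabla^\ep_a=D_V+\ep D_H+\ep^2D_\Omega .
\]
Here $D_V+\ep D_H$ is the tensor sum of $D_V$ and $\ep D_B$, and $D_\Omega$ is the curvature term of \cite[Proposition 18]{KS}, an endomorphism linear in $\Omega$. The volume changes by a constant factor, so $D_\ep$ is symmetric on $L^2(\oM,E)$.

\begin{lma}\label{l:lich}
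For $0\le\ep\le1$ we have
\begin{equation}\label{eq:lich}
\|D_\ep\phi\|^2=\sum_i\|\nabla_i^\ep\phi\|^2+\ep^2\sum_a\|\nabla^\ep_a\phi\|^2+\inn{(u_\ep+R_\ep)\phi,\phi},
\end{equation}
where
\[
u_\ep=\tfrac14(1-\ep^2)\big(\kappa+\tfrac14\ep^2|\Omega|^2\big)
\]
and $R_\ep$ is a polynomial in $\ep$ whose coefficients are bounded endomorphisms of $E|_M$.
\end{lma}
\begin{proof}
By O'Neill's formula \cite[9.37]{Bes}, the stretched metric has scalar curvature $\kappa+\ep^2h-\frac14\ep^4|\Omega|^2$, with $h$ independent of $\ep$. Setting $\ep=1$ determines $h$, and the scalar curvature becomes $4u_\ep+\ep^2\operatorname{scal}_{\oM}$. Now apply the Lichnerowicz formula. Both $\operatorname{scal}_{\oM}$ and the curvature of the determinant connection are bounded. The case $\ep=0$ follows by continuity.
\end{proof}

\begin{lma}\label{l:small}
There are $\ep_0\in(0,1)$ and $C_0>0$ such that, for $0\le\ep\le\ep_0$,
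\begin{gather}
\re\inn{D_V\phi,D_\ep\phi}\ge\tfrac12\|D_V\phi\|^2-\|\phi\|^2,\label{eq:pos}\\
\|D_V\phi\|+\|\phi/r\|\le C_0\big(\|D_\ep\phi\|+\|\phi\|\big).\label{eq:hardy}
\end{gather}
The same holds with $D_V+\ep D_H$ in place of $D_\ep$.
\end{lma}
\begin{proof}
Proposition \ref{p:gap}, together with \eqref{eq:bounds} and \eqref{eq:lich} at $\ep=0$, gives
\begin{equation}\label{eq:vert}
\|\phi/r\|^2+\sum_i\|\nabla^\oplus_{e_i}\phi\|^2\le C\big(\|D_V\phi\|^2+\|\phi\|^2\big).
\end{equation}
Comparing the coefficients of $\ep$ in \eqref{eq:lich}, we find
\[
\re\inn{D_V\phi,D_H\phi}=\sum_i\re\inn{\nabla^\oplus_{e_i}\phi,\sigma_i\phi}+O(\|\phi\|^2).
\]
By \eqref{eq:bounds}, both $\sigma_i$ and $D_\Omega$ are $O(1/r)$. So $|\re\inn{D_V\phi,D_H\phi}|$ and $|\inn{D_V\phi,D_\Omega\phi}|$ are at most a constant times $\|D_V\phi\|^2+\|\phi\|^2$. This proves \eqref{eq:pos} for small $\ep$. The Cauchy--Schwarz inequality and \eqref{eq:vert} then give \eqref{eq:hardy}.
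\end{proof}

We decrease $\ep_0$ so that $4C_0\ep_0\le1$.

\subsection{The Kasparov product}
Let $T_\ep$ be the closure of $xD_\ep x$ on the domain $\Gamma_c^\infty(M\cap U',E)\subseteq L^2(U',E)$. On this domain
\begin{equation}\label{eq:T}
D_\ep(x^2\psi)=T_\ep\psi+\ep x\gamma(dx)\psi .
\end{equation}
Choose a smooth $\theta:\R\to[0,1]$ which vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Put $x_n=\theta(nx)$. Then $\|[T_\ep,x_n]\|=O(1/n)$.

\begin{prop}\label{p:product}
For $0<\ep\le\ep_0$ the operator $T_\ep$ is selfadjoint, and
\[
(C_c^\infty(U'),L^2(U',E),T_\ep)
\]
is an unbounded Kasparov module. It represents the restriction of $[D_V]\hot_{C_0(B)}[B]$ to $U'$. The same holds if the curvature term is omitted from $D_\ep$.
\end{prop}
\begin{proof}
Let $\psi\in\dom(T_\ep^*)$. We show that $\psi\in\dom(T_\ep)$. Since $x_n\psi\to\psi$ in the graph norm, we may assume that $\psi$ has compact support in $U'$. Then $\psi\in H^1_{\mathrm{loc}}(M)$ and $D_\ep\psi\in L^2$.

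For $\eta>0$ put $\chi=\min\{1,n(r-\eta)_+\}$. This function is basic, so $[D_\ep,\chi]$ has pointwise norm at most $\ep|d\chi|$. Moreover $|d\chi|\le2\chi/r$ where $r\ge2\eta$, and $|d\chi|\le n$ everywhere. Applying \eqref{eq:hardy} to $\chi\psi$ yields
\[
\|\chi\psi/r\|\le C_0\big(\|D_\ep\psi\|+\|\psi\|+2\ep\|\chi\psi/r\|+n\|\psi\|_{L^2(\{r<2\eta\})}\big).
\]
Absorb the third term on the left, let $\eta\to0$, and then let $n\to\infty$. We conclude that $\psi/r\in L^2$. Now take $\eta=1/n$. Then
\[
\|[D_\ep,\chi]\psi\|\le2\|\psi/r\|_{L^2(\{r<2/n\})}\longrightarrow0 .
\]
So $\psi$ is a graph limit of $H^1$-sections with compact support in $M\cap U'$, and $T_\ep$ is selfadjoint.

Commutators with $C_c^\infty(U')$ are bounded. If $\psi$ ranges over a graph-bounded set, then $x^2\psi/r$ is bounded in $L^2$ by \eqref{eq:hardy} and \eqref{eq:T}. The mass of $x^2\psi$ near $P$ is therefore uniformly small. Away from $P$ we use ellipticity and Rellich's lemma. Hence $x^2(T_\ep\pm i)^{-1}$ is compact, and we have an unbounded Kasparov module.

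The restricted product is the product over $C_0(B')$ of the restriction of $(X,D_V)$ with $[B']$. The class $[B']$ is represented by the half-closed chain of $\ep xD_Bx$, whose symbol is a positive multiple of the Dirac symbol \cite{HR,Hil}. We check the hypotheses of Theorem \ref{t:kuc}.

For (a), take the compactly supported smooth sections over $M\cap U'$ and $B'$. The horizontal derivatives of the section over $B'$ cancel in the graded commutator. What remains has order zero and compactly supported coefficients, so it is bounded.

For (b), take $\Lambda=\{x_n\}$. These functions are basic, so they commute with $D_V$. Let $\psi\in\dom(T_\ep)$ be supported in $\supp x_n$. It is a graph limit of elements of the core supported in one set $\supp x_m$, on which $x$ is bounded below. By \eqref{eq:hardy} these elements also converge in the graph norm of $D_V$. Finally \eqref{eq:pos} gives
\[
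\re\inn{D_V\psi,T_\ep\psi}=\re\inn{D_V(x\psi),D_\ep(x\psi)}\ge-\|x\psi\|^2 .
\]
We have only used Lemma \ref{l:small} and the principal symbol of $D_\ep$. So the argument also applies without the curvature term.
\end{proof}

\subsection{Estimates for the full deformation}
From now on all points of $U\setminus M$ are also scalar non-negative, so that $\kappa\ge0$ on every model. The fibers of $\pi$ can still have negative scalar curvature. The next lemma shows that it is of lower order. A metric is \emph{adapted} if it makes the given foliation Riemannian.

\begin{lma}\label{l:scal}
Let $N$ be $U$ or a model, let $Q\subseteq N$ be compact, and let $Q'$ be a neighborhood of $Q$.
\begin{enumerate}
\item Let $\mathcal G$ be a $C^\infty$-bounded, uniformly positive family of adapted metrics on $Q'$. There are $C,\delta>0$ such that $\kappa^g\ge-Cr^{\delta-2}$ on the regular part of $Q$ for all $g\in\mathcal G$.
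\item For each $\delta>0$ there is $C>0$ such that all real Lipschitz functions $h$ satisfy
\[
\int_Qr^{\delta-2}h^2\le C\int_{Q'}\big(|dh|^2+h^2\big).
\]
\end{enumerate}
\end{lma}
\begin{proof}
We use downward induction on the least dimension of a leaf meeting $Q$. Both claims are clear if $Q$ is regular. By compactness it suffices to work in the chart at a singular point $p\in Q$. The induction hypothesis applies to
\[
\Theta=\{z^0+z'\in W_p^0\oplus V_p' : |z^0|\le1,\ \tfrac12\le|z'|\le1\}.
\]

(1) Write a regular point as $y=a+sz$, with $a\in W_p^0$ and $z\in V_p'$ a unit vector. Put $\rho=r(z)\le1$, so that $r(y)$ is comparable to $s\rho$. The metrics with coefficient matrices $g_{a,s}(v)=g(a+sv)$ form a bounded family of adapted metrics near $\Theta$, and $\kappa^g(y)=s^{-2}\kappa^{g_{a,s}}(z)$. By induction, $\kappa^{g_{a,s}}(z)\ge-C\rho^{\delta-2}$.

On the other hand, $g_{a,s}$ differs by $O(s)$ in the $C^2$-norm from the constant metric $g(a)$. By Lemma \ref{l:rigid} and invariance under $W^0_p$, the foliated space $(W_p,g(a))$ is the tangent model of $g$ at $a$ and is isometric to $W_p$. So its leaves have $\kappa\ge0$. Their second fundamental form at $z$ is $O(1/\rho)$ by \eqref{eq:bounds}, and it changes by $O(s/\rho)$ on passing to $g_{a,s}$. The Gauss equation gives $\kappa^{g_{a,s}}(z)\ge-Cs\rho^{-2}$. Combining the two bounds,
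\[
\kappa^g(y)\ge-C(s\rho)^{-2}\min\{s,\rho^\delta\}\ge-C(s\rho)^{-2+\delta/(1+\delta)} .
\]

(2) Near $0$, cover the complement of $W_p^0$ by sets $a+s\Theta$, where $s$ is dyadic and $a$ runs through a lattice in $W_p^0$ of mesh proportional to $s$. Let $\Theta'$ be a small neighborhood of $\Theta$. By induction and scaling,
\[
\int_{a+s\Theta}r^{\delta-2}h^2\le Cs^\delta\int_{a+s\Theta'}\big(|dh|^2+s^{-2}h^2\big).
\]
The sets $a+s\Theta'$ have bounded overlap, and $|z'|$ is comparable to $s$ on them. Summing, we get the bound $C\int(|dh|^2+|z'|^{\delta-2}h^2)$. Since $\dim V_p'\ge2$ and $\delta>0$, the classical Hardy inequality bounds the last term by the squared $H^1$-norm of $h$.
\end{proof}

The potential $u_\ep$ can vanish on a model, for instance when the leaves are circles. In that case we use holonomy instead. The next lemma does not depend on the standing assumptions.

\begin{lma}\label{l:iso}
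Let $\ell$ be a principal leaf of positive dimension in a slice foliation, and suppose that $\Omega=0$ along $\ell$. Then $\kappa\ge0$ on $\ell$. For $0\le\ep<1$, no non-zero spinor on $\ell$ is parallel for $\nabla^\ep$.
\end{lma}
\begin{proof}
The normal bundle of $\ell$ is framed by horizontal lifts $\xi$, and these are parallel because $\Omega=0$. By equifocality \cite{AT}, each map $y\mapsto y+t\xi(y)$ has constant rank on $\ell$. Its derivative is $1-tS_\xi$, where $S_\xi$ is the shape operator. So the principal curvatures are constant and $\ell$ is isoparametric.

We recall the structure of such submanifolds from \cite[Chapter 6]{PT}. There is an orthogonal splitting $T\ell=\bigoplus E_i$, with ranks $m_i$, and there are non-zero normal fields $n_i$ such that $S(Y,Z)=\inn{Y,Z}n_i$ for $Y\in E_i$. The integral manifolds of $E_i$ are round spheres of radius $1/|n_i|$, totally geodesic in $\ell$. At $y\in\ell$ we have $n_i=-\nu_i/\inn{\nu_i,y}$. Here the $\nu_i$ are unit normals to the mirrors of a finite reflection group on $\nu_y\ell$, and this group preserves the multiplicities $m_i$.

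The Gauss equation gives
\[
\kappa=\sum_im_i(m_i-1)|n_i|^2+\sum_{i\ne j}\frac{m_im_j\inn{\nu_i,\nu_j}}{\inn{\nu_i,y}\inn{\nu_j,y}} .
\]
The second sum, as a function of $y$ in the normal space, is invariant under the reflection group. Its product with $\prod_i\inn{\nu_i,y}$ is an anti-invariant polynomial of degree less than the number of mirrors. Such a polynomial is zero, so $\kappa\ge0$.

Now take a great circle in an integral manifold of $E_i$, with unit tangent $e$. Since $\nabla$ is the trivial connection, along this circle
\[
\nabla_e^\ep=\partial_e-\tfrac12(1-\ep)\gamma(e)\gamma(n_i).
\]
The endomorphism $J=\gamma(e)\gamma(n_i)/|n_i|$ is constant along the circle, and $J^2=-1$. The holonomy is therefore $\exp(\pi(1-\ep)J)$. Its eigenvalues $e^{\pm i\pi(1-\ep)}$ are different from $1$.
\end{proof}

\begin{prop}\label{p:middle}
For every compact interval $I\subseteq(0,1)$ there is $C_I>0$ such that
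\[
\|\nabla\phi\|+\|\phi/r\|\le C_I\big(\|D_\ep\phi\|+\|\phi\|\big)\qquad(\ep\in I).
\]
\end{prop}
\begin{proof}
On each principal leaf let $H_\ep=(\nabla^\ep)^*\nabla^\ep+u_\ep$, with $\nabla^\ep$ restricted to the leaf. We claim that $H_\ep\ge c/r^2$ for all $\ep\in I$ and all leaves in $K$ with $r$ small.

Suppose not. By \eqref{eq:bounds} the operators $r^2H_\ep$ are uniformly bounded below. So there are $\ep_n\to\ep\in I$ and leaves with $r_n\to0$ whose lowest eigenvalues $\mu_n$ are such that $r_n^2\mu_n$ has a finite limit which is at most $0$. Normalize eigenspinors by their maximum and pass to a limit as in Proposition \ref{p:gap}. We obtain $\psi$ on $\R^j\times\ell$ with
\[
H_\ep\psi=\mu\psi,\qquad\mu\le0,\qquad|\psi|\le|\psi(w)|=1 .
\]
With $\Delta\ge0$ the Laplacian of this leaf,
\[
-\tfrac12\Delta|\psi|^2=|\nabla^\ep\psi|^2+(u_\ep-\mu)|\psi|^2\ge0 .
\]
By the strong maximum principle $|\psi|$ is constant. Hence $\nabla^\ep\psi=0$ and $u_\ep=0$. Since $\kappa\ge0$ and $0<\ep<1$, this forces $\Omega=0$ along $\ell$. This contradicts Lemma \ref{l:iso} and proves the claim.

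Integrating the claim over $B$ and using \eqref{eq:lich} gives the bound for $\|\phi/r\|$. By \eqref{eq:bounds} we have $u_\ep=O(r^{-2})$ and $\nabla^\ep-\nabla=O(1/r)$. A second use of \eqref{eq:lich} gives the bound for $\|\nabla\phi\|$.
\end{proof}

The constant $C_I$ may blow up as $I$ approaches $1$, but the following weaker statement is uniform.

\begin{prop}\label{p:compact}
The set of all $\phi$ which satisfy $\|D_\ep\phi\|+\|\phi\|\le1$ for some $\ep\in[\ep_0,1]$ is relatively compact in $L^2(\oM,E)$.
\end{prop}
\begin{proof}
By \eqref{eq:lich}, Kato's inequality and Lemma \ref{l:scal}(1),
\[
\ep_0^2\,\big\|d|\phi|\big\|^2\le C+C\int r^{\delta-2}|\phi|^2 .
\]
For every $\eta>0$ we have $r^{\delta-2}\le\eta r^{\delta/2-2}+C_\eta$. So Lemma \ref{l:scal}(2), applied with $\delta/2$, lets us absorb the integral. Thus $|\phi|$ is uniformly bounded in $H^1(\oM)$. Lemma \ref{l:scal}(2) with $\delta=1$ then gives $\int_{\{r<t\}}|\phi|^2\le Ct$. On $\{r\ge t/2\}$ the operators $D_\ep$ are uniformly elliptic. G\aa rding's inequality and Rellich's lemma finish the proof.
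\end{proof}

\subsection{Factorization of the Dirac operator}\label{ss:proof}

\begin{prop}\label{p:homotopy}
The operators $T_\ep$, $\ep\in[\ep_0,1]$, are selfadjoint and form a homotopy of unbounded Kasparov modules over $C_0(U')$. The operator $T_1$ represents $[U']$.
\end{prop}
\begin{proof}
Let $I=[\ep_0,\ep_1]$ with $\ep_1<1$. By \eqref{eq:bounds}, \eqref{eq:T} and Proposition \ref{p:middle}, on the common core we have
\[
\|(T_\ep-T_{\ep'})\psi\|\le C|\ep-\ep'|\big(\|T_\ep\psi\|+\|\psi\|\big)\qquad(\ep,\ep'\in I).
\]
We start from Proposition \ref{p:product} and apply the Kato--Rellich theorem finitely many times. This shows that $T_\ep$ is selfadjoint for all $\ep\in[\ep_0,1)$.

At $\ep=1$, the operator $xD_{\oM}x$ is smooth and elliptic on all of $U'$. The cutoffs $x_n$ show that it is essentially selfadjoint on $\Gamma_c^\infty(U',E)$. Its symbol is a positive multiple of the Dirac symbol, so it represents $[U']$. The set $P\cap U'$ lies in finitely many submanifolds of codimension at least two, so it has $H^1$-capacity zero. Hence $\Gamma_c^\infty(M\cap U',E)$ is also a core (compare \cite[Proposition 30]{KS}), and the closure is $T_1$.

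The family $T_\ep$ is continuous on a common core. Its resolvents are therefore strongly continuous on $[\ep_0,1]$, and it defines a selfadjoint regular operator on $C([\ep_0,1],L^2(U',E))$. Its commutators with $C_c^\infty(U')$ are bounded and norm continuous.

It remains to show that $A_\ep=x^2(T_\ep\pm i)^{-1}$ is a norm continuous family of compact operators. By \eqref{eq:T} and Proposition \ref{p:compact}, all $A_\ep$ map the unit ball into one compact set. Let $\ep_n\to\ep$ and $\|\psi_n\|\le1$. Since $A_\ep^*$ is strongly continuous, $(A_{\ep_n}-A_\ep)\psi_n$ tends to $0$ weakly. It stays in a compact set, so it tends to $0$ in norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fact}]
By Propositions \ref{p:product} and \ref{p:homotopy}, the two classes agree on $U'$ for every choice of $x$. If $U=\oM$ we take $x=1$, and both assertions follow.

In general, let $Z$ be the closure of the set of points of $P$ which are not gapped or not scalar non-negative. Then $U\subseteq\oM\setminus Z$, and it suffices to treat $U=\oM\setminus Z$. In a tube around a leaf, homotheties are foliated and preserve principal leaves \cite[Slice Theorem]{MRa}. By Lemma \ref{l:rigid} they also preserve the isometry types of the slice foliations. So in each chart $Z$ is the product of $O$ with a cone.

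Thus $Z$ is compact and locally contractible, and hence a Euclidean neighborhood retract \cite[Theorem A.7]{Hat}. Consequently there is a homotopy $h_t:\oM\to\oM$ which fixes $Z$ and starts at the identity, such that $h_1$ maps an open neighborhood of $Z$ into $Z$. Choose $x$ to be positive outside that neighborhood. Then $h_1^*$ maps $C_0(U)$ into $C_0(U')$. Its composition with the inclusion $C_0(U')\subseteq C_0(U)$ is homotopic to the identity. Restriction from $KK_0(C_0(U),\C)$ to $KK_0(C_0(U'),\C)$ is therefore injective, and the theorem follows.
\end{proof}

\section{Almost-regular fibrations and group actions}
Our third main result lists situations in which Theorem \ref{t:fact} needs no curvature hypothesis. A slice foliation is \emph{polar} if $\Omega=0$ on its regular part. This happens exactly at the orbifold points of $\oM/\F$ \cite[Section 3]{LT}.

\begin{thm}\label{t:classes}
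Suppose that at each point of $U\setminus M$ the slice foliation is, up to a factor foliated by points, one of the following:
\begin{enumerate}
\item a polar foliation;
\item the orbit foliation of an effective representation of a torus, with weights $w_1,\dots,w_m$;
\item the orbit foliation of $SO(n)$ with $n\ge3$, of $U(n)$ with $n\ge2$, or of $Sp(n)$ with $n\ge1$, on a non-zero sum of copies of the defining representation;
\item a foliation whose leaves other than $\{0\}$ are principal and of dimension at least two.
\end{enumerate}
Then $(C_c^\infty(U),X,D_V)$ is an unbounded Kasparov module if and only if $U$ contains no exceptional leaf and, at each point of type (2), the character $w_1+\dots+w_m$ is not divisible by two. Whenever it is such a module, $[U]=[D_V]\hot_{C_0(B)}[B]$.
\end{thm}
\begin{proof}
We show that all these points are scalar non-negative and determine which are gapped. Theorems \ref{t:module} and \ref{t:fact} then apply. By the Lichnerowicz formula, a harmonic spinor on a compact leaf with $\kappa\ge0$ is parallel, and there is none if $\kappa>0$.

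(1) Lemma \ref{l:iso} shows that $\kappa\ge0$, and that the point is gapped unless the slice leaves are points.

(2) The principal orbits are flat copies of the torus, and invariant frames are parallel for $\nabla^\oplus$. The spinor holonomy along the loop given by a cocharacter $\xi$ is thus $(-1)^{w_1(\xi)+\dots+w_m(\xi)}$. Parallel spinors exist exactly when all these signs are $+1$.

(3) Regard a point as a matrix $v$. After applying a group element, $vv^*=\operatorname{diag}(a_1,\dots,a_n)$. Let $\mathfrak g_{ij}$ consist of the Lie algebra elements supported in the entries $ij$ and $ji$. These subspaces are orthogonal for the orbit metric. On $\mathfrak g_{ij}$ that metric is $a_i+a_j$ times a fixed bi-invariant metric.

On the complement of the isotropy algebra, choose a basis which is compatible with this decomposition and orthonormal for the bi-invariant metric. Let $q_\lambda>0$ be the squared lengths of its elements in the orbit metric, and let $c_{\lambda\mu\nu}$ be the structure constants. The scalar curvature of a homogeneous metric \cite[Section 1]{WZ} is
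\[
\kappa=\frac12\sum_\lambda\frac{b_\lambda}{q_\lambda}-\frac14\sum_{\lambda,\mu,\nu}c_{\lambda\mu\nu}^2\frac{q_\nu}{q_\lambda q_\mu},
\]
where $b_\lambda\ge\sum_{\mu,\nu}c_{\lambda\mu\nu}^2$ are the diagonal entries of minus the Killing form. Symmetrizing gives
\[
\kappa\ge\frac14\sum_{\lambda,\mu,\nu}c_{\lambda\mu\nu}^2\frac{q_\mu+q_\nu-q_\lambda}{q_\mu q_\nu}.
\]
A structure constant can be non-zero only for basis elements from $\mathfrak g_{ij}$, $\mathfrak g_{jk}$, $\mathfrak g_{ki}$. The numbers $a_i+a_j$, $a_j+a_k$, $a_k+a_i$ satisfy the triangle inequalities. So $\kappa>0$ as soon as some $c_{\lambda\mu\nu}\ne0$. If all of them vanish, then $\kappa=\frac12\sum b_\lambda/q_\lambda$, which is positive because the orbit directions are not all central.

(4) On the unit sphere the foliation is either a single leaf or a Riemannian submersion with connected fibers. In the second case it is a Hopf fibration \cite{GG,Wil}. In both cases the leaves are round spheres, so $\kappa>0$.
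\end{proof}

\begin{cor}
Let $\F$ be arbitrary. The factorization holds over the open set of points which project to orbifold points of $\oM/\F$ and lie outside the closure of the exceptional leaves. In particular, \eqref{eq:new} holds if $\oM/\F$ is an orbifold and there are no exceptional leaves.
\end{cor}

The orbifold condition is satisfied by all polar foliations, homogeneous or not, and whenever $\dim B\le2$ \cite[Proposition 3.1]{LT}. Type (2) of Theorem \ref{t:classes} covers the torus actions which motivate \cite{KS}. Here is an example which is neither polar nor abelian.

\begin{ex}
Let $Sp(2)$ act on the sphere $S^{8k}\subseteq(\mathbb H^2)^k\oplus\R$, with $k\ge2$. The map $M\to B$ is a principal $Sp(2)$-bundle, so $B$ is spin of dimension $8k-10$. The slice representations at the singular points are $Sp(2)$ on $(\mathbb H^2)^k$ and $Sp(1)$ on $\mathbb H^{k-1}$, up to trivial summands. Hence \eqref{eq:new} holds.
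\end{ex}

Unlike \eqref{eq:old}, the identity \eqref{eq:new} computes indices. The following is immediate from associativity of the Kasparov product.

\begin{cor}
Suppose that all points of $P$ are gapped and scalar non-negative, and let $\xi$ be a vector bundle on $\oM$. The vertical Dirac family twisted by $\xi$ has a compactly supported index class $[\xi]\hot_{C(\oM)}[D_V]\in K_0(C_0(B))$. Its pairing with $[B]$ is the index of $D_{\oM}$ twisted by $\xi$.
\end{cor}

\begin{rem}\label{r:berger}
The vertical metric matters in \eqref{eq:new}, although it does not in \eqref{eq:old}. Let $SU(2)$ act on $S^4$ by suspension, so that $B=(0,\pi)$. Replace the round metric on the orbit over $b$ by $\sin^2(b)$ times the Berger metric whose Hopf circles are stretched by $\tau(b)$. Let $\tau$ increase from $1$ near $0$ to a constant slightly larger than $4$ near $\pi$.

The new vertical Dirac operator is again an (odd) unbounded Kasparov module over $C(S^4)$, with the same class over $C_0(M)$. However, an eigenvalue of multiplicity two crosses zero at $\tau=4$ \cite[Section 3.1]{Hit}. The index of the product with $[B]$ is this spectral flow, namely $\pm2$, whereas $\widehat A(S^4)=0$.
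\end{rem}

\begin{rem}
Proposition \ref{p:product} does not use the curvature condition. If all points of $P$ are gapped, then \eqref{eq:new} is therefore equivalent to the equality $[D_\ep]=[D_1]$ for small $\ep$. We know of no foliation in which all points of $P$ are gapped and some point is not scalar non-negative. If there is none, then \eqref{eq:new} holds whenever $D_V$ is an unbounded Kasparov module over $C(\oM)$.
\end{rem}

\appendix
\section{A product criterion for half-closed chains}
We use the following special case of the theorem of Kaad and van Suijlekom \cite{KSb}; see also \cite[Theorem 34]{KS}.

\begin{thm}\label{t:kuc}
Let $A$ and $A'$ be separable $C^*$-algebras. Let $(\mathcal A,E_1,D_1)$, $(\mathcal A',E_2,D_2)$ and $(\mathcal A,E_1\hot_{A'}E_2,D)$ be even half-closed chains from $A$ to $A'$, from $A'$ to $\C$, and from $A$ to $\C$. Suppose that $A$ acts non-degenerately on $E_1$ and by $a\otimes1$ on the tensor product. Assume the following.
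\begin{itemize}
\item[(a)] There are a dense graded $\mathcal A'$-submodule $\mathcal E_1\subseteq E_1$ and cores $\mathcal E_2$, $\mathcal E$ for $D_2$, $D$ with the following properties. For homogeneous $\xi\in\mathcal E_1$, the operator $|\xi\rangle:\eta\mapsto\xi\otimes\eta$ maps $\mathcal E_2$ into $\dom(D)$, its adjoint maps $\mathcal E$ into $\dom(D_2)$, and $D|\xi\rangle-(-1)^{\deg\xi}|\xi\rangle D_2$ is bounded on $\mathcal E_2$.
\item[(b)] There is a countable set $\Lambda\subseteq\mathcal A$ of selfadjoint elements commuting with $D_1\otimes1$, such that $\Lambda A$ spans a dense subspace of $A$. For each $y\in\Lambda$ there is a constant $C_y$ such that every $\psi\in\dom(D)\cap\operatorname{Im}(y^2)$ lies in $\dom(D_1\otimes1)$ and satisfies
\[
\re\inn{(D_1\otimes1)\psi,D\psi}\ge-C_y\|\psi\|^2 .
\]
\end{itemize}
Then $[D]=[D_1]\hot_{A'}[D_2]$.
\end{thm}

\end{document}
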